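\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Arborescent knots with $1$-dimensional ${\rm SL}(2,\mathbb{C})$-character variety: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H. Chen proved that the ${\rm SL}(2,\mathbb{C})$-character variety is $1$-dimensional for an infinite family of arborescent knots, each built from four rational tangles. These knots answer a question of Boyer and Zhang. We give a short proof of Chen's theorem, under weaker hypotheses and without classifying representations. We show that two traces define a finite map from the character variety to $\mathbb{C}^2$, and that this map misses a point.
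\end{abstract}

\section{Introduction}

For a finitely generated group $\Gamma$, write $\mathcal{R}(\Gamma)$ for the affine algebraic set of homomorphisms $\rho:\Gamma\to{\rm SL}(2,\mathbb{C})$. The characters $\chi_\rho=\tr\circ\rho$ form another affine algebraic set, the {\it character variety} $\mathcal{X}(\Gamma)$, whose coordinate ring is generated by the functions $\chi\mapsto\chi(g)$, $g\in\Gamma$; see \cite{CS83}. If $K\subset S^3$ is a knot with exterior $E_K$, we put $\pi(K)=\pi_1(E_K)$ and $\mathcal{X}(K)=\mathcal{X}(\pi(K))$.

When $\dim\mathcal{X}(K)>1$, there is a closed essential surface in $E_K$ \cite[Proposition 2.4]{CCGLS94}. Such knots are constructed in \cite{PP13,Ch25,CPY26}. Boyer and Zhang \cite[Question 10.3]{BZ98} asked about the converse.

\begin{que}\label{que:BZ}
Can a hyperbolic knot have both a closed essential surface in its exterior and a ${\rm PSL}(2,\mathbb{C})$-character variety of dimension $1$?
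\end{que}

Individual examples are known from computation \cite{CKT20,CPY26}. Chen \cite[Theorem 4.1]{Ch23} obtained infinitely many, by proving that $\dim\mathcal{X}(K)=1$ for a family of knots $K=D(T_1\ast T_2\ast(T_3+T_4))$ with rational tangles $T_i$. That proof, the only one we know of, rests on composition formulas for the boundary traces of tangles, transfer matrices for reducible representations, and a classification of trace-free representations. It divides the irreducible characters into five parts, subdivides these further, and bounds the dimension of each piece, in several cases by means of resultants.

Here we prove the theorem, with weaker hypotheses, without any of these tools (Theorem \ref{thm:main}). Let $t$ be the trace of a meridian. Let $s$ be the trace of the product of two meridians, one lying between $T_1$ and $T_2$ and the other between $T_3$ and $T_4$. The proof has two steps.
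\begin{enumerate}
  \item Every trace is integral over $\mathbb{Z}[t,s]$.
  \item If $t=0$, then $s$ is an algebraic number.
\end{enumerate}
Thus $(t,s):\mathcal{X}(K)\to\mathbb{C}^2$ is finite but not surjective, and $\dim\mathcal{X}(K)\le 1$. The first step treats all representations at once, so the degenerate ones need no separate study.

Several ideas come from earlier work. Specializing to $t=0$, and the way coprimality is used there, come from \cite[Section 4.1]{Ch23}. The normal form and trace formula which we rederive in the proof of Lemma \ref{lem:twist} appear in \cite[Section 2.1]{Ch23}. Studying characters through valuations is the method of Culler and Shalen \cite{CS83}, and Chesebro \cite{Che13} used it to decide when the coordinate ring is integral over the ring generated by a peripheral trace. What we add is the finiteness of the map $(t,s)$, which lets the single value $t=0$ control every component.

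Section 2 collects standard facts on matrices and rational tangles. Section 3 contains a criterion for $\dim\mathcal{X}(\Gamma)\le 1$ and a lemma on valuations. In Section 4 we state the theorem and carry out the two steps.

\section{Preparations}

\subsection{Algebraic aspects}

Let $F$ be a field of characteristic $0$. Bold letters stand for elements of ${\rm SL}(2,F)$, and $\mathbf{e}$ is the identity. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
\mathbf{a}^2=\tr(\mathbf{a})\mathbf{a}-\mathbf{e},\qquad \mathbf{a}^{-1}=\tr(\mathbf{a})\mathbf{e}-\mathbf{a}.
\end{equation}
A word is {\it positive} if it involves no inverses. An {\it alternating word of length $2n$} in $x,y$ is a word $x^{\pm1}y^{\pm1}\cdots x^{\pm1}y^{\pm1}$ with $2n$ letters. Here and below, different signs $\pm$ are independent.

Part (a) of the next lemma is familiar from Riley's polynomials \cite{Ri84}.

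\begin{lem}\label{lem:word}
Suppose $\tr(\mathbf{x})=\tr(\mathbf{y})=t$, and put $r=\tr(\mathbf{x}\mathbf{y})$. Let $\mathbf{u}$ be conjugate in $\langle\mathbf{x},\mathbf{y}\rangle$ to an alternating word of length $2n>0$ in $\mathbf{x},\mathbf{y}$.
\begin{enumerate}
  \item[\rm(a)] Every element of $\langle\mathbf{x},\mathbf{y}\rangle$ has trace in $\mathbb{Z}[t,r]$, and $\tr(\mathbf{u})=\pm r^n+\sum_{k=0}^{n-1}\gamma_kr^k$ with $\gamma_k\in\mathbb{Z}[t]$.
  \item[\rm(b)] If $t=0$, then $\mathbf{u}=\pm(\mathbf{x}\mathbf{y})^{\pm n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (\ref{eq:CH}), for $k\ge1$ the trace of $(\mathbf{x}\mathbf{y})^k$ is a monic integer polynomial of degree $k$ in $r$. Up to cyclic permutation, a positive word of length $N\ge 2$ either is $(\mathbf{x}\mathbf{y})^{N/2}$, or contains $\mathbf{x}^2$ or $\mathbf{y}^2$ and can be shortened by (\ref{eq:CH}). By induction, the trace of a positive word of length $N$ is a polynomial in $r$ over $\mathbb{Z}[t]$ of degree at most $N/2$. In an arbitrary word, remove the inverses by (\ref{eq:CH}) and expand. The result is a $\mathbb{Z}[t]$-combination of positive words. For an alternating word of length $2n$, it is $\pm(\mathbf{x}\mathbf{y})^n$ plus shorter terms.

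(b) Now $\mathbf{x}^{-1}=-\mathbf{x}$ and $\mathbf{y}^{-1}=-\mathbf{y}$. So the alternating word equals $\pm(\mathbf{x}\mathbf{y})^n$, and conjugation by $\mathbf{x}$ or $\mathbf{y}$ sends $\mathbf{x}\mathbf{y}$ to $\mathbf{y}\mathbf{x}=(\mathbf{x}\mathbf{y})^{-1}$.
\end{proof}

We recall Fricke's identity (see \cite[Section 5]{Go09}). If $t_i=\tr(\mathbf{a}_i)$ and $t_{ij}=\tr(\mathbf{a}_i\mathbf{a}_j)$, then $\tr(\mathbf{a}_1\mathbf{a}_2\mathbf{a}_3)$ is a root of the monic polynomial
\begin{multline*}
\xi^2-(t_1t_{23}+t_2t_{13}+t_3t_{12}-t_1t_2t_3)\xi\\
+\sum_it_i^2+\sum_{i<j}(t_{ij}^2-t_it_jt_{ij})+t_{12}t_{13}t_{23}-4.
\end{multline*}
It yields the following trace version of a lemma of Serre \cite[I.6.5]{Se80}.

\begin{lem}\label{lem:pairs}
Let $\mathcal{O}$ be a subring of $F$ which is integrally closed in $F$, and let $S\subset{\rm SL}(2,F)$. If $\tr(\mathbf{a}),\tr(\mathbf{a}\mathbf{b})\in\mathcal{O}$ for all $\mathbf{a},\mathbf{b}\in S$, then every element of $\langle S\rangle$ has trace in $\mathcal{O}$.
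\end{lem}

\begin{proof}
For $\mathbf{a},\mathbf{b},\mathbf{c}\in S$ we have $\tr(\mathbf{a}\mathbf{b}\mathbf{c})\in\mathcal{O}$ by Fricke's identity, and $\tr((\mathbf{a}\mathbf{b})^2)\in\mathcal{O}$ by (\ref{eq:CH}). So the hypothesis survives when $\mathbf{a}\mathbf{b}$ is added to $S$. By induction, every positive word has trace in $\mathcal{O}$. Inverses are removed by (\ref{eq:CH}).
\end{proof}

\subsection{Combinatorial aspects}

Our notation for tangles is that of \cite{Ch23}. A tangle $T$ in a ball $B$ has four ends, called nw, ne, se, sw. The tangle $T\ast T'$ has $T$ on top of $T'$, and $T+T'$ has $T$ to the left of $T'$. The link $D(T)$ is obtained by joining nw to sw and ne to se. For coprime $p,q$, the rational tangle with fraction $p/q$ is denoted by $[p/q]$; thus $[0/1]$ consists of two horizontal strands.

Determinants are computed by Conway's rule \cite{Co70}. Assign to $[p/q]$ the pair $(p,q)$. If $T,T'$ have pairs $(p,q),(p',q')$, assign $(pq'+p'q,\,qq')$ to $T+T'$ and $(pp',\,pq'+p'q)$ to $T\ast T'$. Then the determinant of $D(T)$ is the absolute value of the second entry of the pair of $T$. A link is a knot exactly when its determinant is odd.

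Let $m^{\rm nw},m^{\rm ne},m^{\rm se},m^{\rm sw}\in\pi(T):=\pi_1(B\setminus T)$ be the Wirtinger generators of the four ends, directed outward, with the convention that $m^{\rm nw}m^{\rm ne}m^{\rm se}m^{\rm sw}=1$. We call them the {\it end meridians}. When two ends are joined, their meridians become mutually inverse. The horizontal and vertical circles on $\partial B$ represent, respectively,
$$z_T=m^{\rm nw}m^{\rm ne},\qquad \dot{z}_T=m^{\rm ne}m^{\rm se}.$$

The next lemma is classical; compare \cite[Section 3]{LS12}.

\begin{lem}\label{lem:rational}
For $T=[p/q]$, the group $\pi(T)$ is generated by the end meridians. It is also generated by two meridians $x,y$ such that $z_T$ and $\dot{z}_T$ are conjugate to alternating words in $x,y$ of lengths $2|p|$ and $2|q|$, respectively.
\end{lem}

\begin{proof}
Regard $\partial B$ as the quotient of the $(X,Y)$-plane by the half-turns about the points of $\mathbb{Z}^2$, which map to the four ends. The lines $qY-pX=k$, $k\in\mathbb{Z}$, project to two disjoint arcs, one for even $k$ and one for odd $k$. The tangle $[p/q]$ is obtained by pushing the interiors of these arcs into $B$.

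The arcs sweep out two disjoint disks, which cut the tangle exterior into a ball. Hence $\pi(T)$ is free on two generators $x,y$ dual to the disks, and the word of a loop in $\partial B\setminus T$ is read off from its crossings with the arcs. A loop which encircles one end and otherwise avoids the arcs reads $x^{\pm1}$ or $y^{\pm1}$. So $x,y$ are meridians, and they lie in the image of $\pi_1(\partial B\setminus T)$, which is generated by the end meridians.

The horizontal circle lifts to a horizontal segment of length $2$, which crosses $2|p|$ consecutive lines. It therefore meets the two arcs alternately, $2|p|$ times in all. Likewise, a vertical segment of length $2$ crosses $2|q|$ consecutive lines.
\end{proof}

\section{Methodology}

\subsection{A bound for the dimension}

\begin{lem}\label{lem:criterion}
Let $\Gamma$ be finitely generated, and let $g,h\in\Gamma$. Suppose that
\begin{enumerate}
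  \item[\rm(i)] for each field $F$ of characteristic $0$ and each $\rho:\Gamma\to{\rm SL}(2,F)$, all traces of $\rho$ are integral over $\mathbb{Z}[\tr\rho(g),\tr\rho(h)]$;
  \item[\rm(ii)] the map $\Phi:\mathcal{X}(\Gamma)\to\mathbb{C}^2$, $\chi\mapsto(\chi(g),\chi(h))$, is not surjective.
\end{enumerate}
Then $\dim\mathcal{X}(\Gamma)\le1$.
\end{lem}

\begin{proof}
Let $X$ be an irreducible component of $\mathcal{X}(\Gamma)$. Choose an irreducible closed set $R\subset\mathcal{R}(\Gamma)$ which maps onto a dense subset of $X$. Then $\mathbb{C}[X]$ embeds in the function field $F=\mathbb{C}(R)$, as the algebra generated by the traces of the tautological representation $\Gamma\to{\rm SL}(2,F)$. By (i), $\Phi|_X$ is a finite morphism. So $\Phi(X)$ is closed and has the same dimension as $X$. By (ii), it is a proper subset of $\mathbb{C}^2$.
\end{proof}

\subsection{Poles of traces}

The integral closure of a subring $A$ in a field $F$ is the intersection of the valuation rings of $F$ containing $A$ \cite[Corollary 5.22]{AM69}. We can therefore check (i) one valuation at a time.

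Let $F$ be algebraically closed, and let $\mathcal{O}$ be a valuation ring of $F$. Its valuation $v$ takes values in a totally ordered abelian group, and $v(0)=\infty$. Put
$$\ell(\mathbf{a})=\max\{0,-v(\tr(\mathbf{a}))\}.$$
This is invariant under conjugation and inversion, and vanishes exactly when $\tr(\mathbf{a})\in\mathcal{O}$. In the situation of Lemma \ref{lem:word}, if $t\in\mathcal{O}$, then
\begin{equation}\label{eq:length}
\ell(\mathbf{u})=n\,\ell(\mathbf{x}\mathbf{y}).
\end{equation}
Indeed, both sides vanish when $r\in\mathcal{O}$, and otherwise the term $\pm r^n$ has smaller valuation than all the others.

\begin{lem}\label{lem:twist}
Suppose $\mathbf{a}_0\mathbf{b}_0=\mathbf{a}_1\mathbf{b}_1=\mathbf{a}_2\mathbf{b}_2=\mathbf{z}$, where all $\mathbf{a}_i,\mathbf{b}_i$ have the same trace $t\in\mathcal{O}$. If $\ell(\mathbf{z})>0$, then for some choice of sign,
$$\ell(\mathbf{a}_0^{-1}\mathbf{a}_2)=\big|\ell(\mathbf{a}_0^{-1}\mathbf{a}_1)\pm\ell(\mathbf{a}_1^{-1}\mathbf{a}_2)\big|.$$
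\end{lem}

\begin{proof}
Since $\tr(\mathbf{z})\ne\pm2$, we may conjugate so that $\mathbf{z}={\rm diag}(\lambda,\lambda^{-1})$ with $\lambda\ne\pm1$. The linear equations $\tr(\mathbf{a}_i)=\tr(\mathbf{a}_i^{-1}\mathbf{z})=t$ determine the diagonal of $\mathbf{a}_i$. Together with $\det(\mathbf{a}_i)=1$, they give
$$\mathbf{a}_i=\begin{pmatrix}\lambda t/(\lambda+1)&\mu_i\\ \nu_i&t/(\lambda+1)\end{pmatrix},\qquad
\mu_i\nu_i=\epsilon-1,\qquad\text{where }\epsilon=\frac{t^2}{\tr(\mathbf{z})+2}.$$
We have $v(\epsilon)>0$, so $1-\epsilon$ is a unit of $\mathcal{O}$, and $\mu_i\ne0$. From
$$\tr(\mathbf{a}_i^{-1}\mathbf{a}_j)=2\epsilon+(1-\epsilon)\Big(\frac{\mu_i}{\mu_j}+\frac{\mu_j}{\mu_i}\Big)$$
we get $\ell(\mathbf{a}_i^{-1}\mathbf{a}_j)=|v(\mu_i)-v(\mu_j)|$, and the assertion follows.
\end{proof}

\section{A family of arborescent knots}

Given fractions $p_i/q_i$ in lowest terms, let $K=D(T_1\ast T_2\ast(T_3+T_4))$, where
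$$T_1=[p_1/q_1],\qquad T_2=[p_2/q_2],\qquad T_3=[-q_3/p_3],\qquad T_4=[-q_4/p_4].$$

\begin{thm}\label{thm:main}
Suppose that $K$ is a knot, that $p_1,p_2,p_3,p_4\ge2$, and that $\gcd(p_1,p_2)=\gcd(p_3,p_4)=1$. Then $\dim\mathcal{X}(K)=1$.
\end{thm}

By Conway's rule, $K$ is a knot exactly when
\begin{equation}\label{eq:odd}
p_1p_2p_3p_4-(q_1p_2+q_2p_1)(q_3p_4+q_4p_3)\quad\text{is odd.}
\end{equation}

\begin{rmk}
The theorem covers every knot in \cite[Theorem 4.1]{Ch23}, where one also assumes $p_i\ge3$, three inequalities among the fractions, and a parity condition on the $p_i$. The stated purpose of the parity condition is to make $K$ a knot, and being a knot must be read as part of the hypothesis there. Indeed, $(p_i)=(3,5,3,5)$, $(q_i)=(1,2,1,2)$ satisfies all the numerical conditions but gives a link of determinant $104$, for which the abelian characters already have dimension greater than $1$.
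\end{rmk}

We assume the hypotheses of Theorem \ref{thm:main} from now on; note that they imply $q_i\neq0$. Let $\Gamma_i$ be the image of $\pi(T_i)$ in $\pi(K)$, and let $x_i,y_i\in\Gamma_i$ be the generators given by Lemma \ref{lem:rational}. Name the end meridians as in the following table.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cc}
 & {\rm nw} & {\rm ne} & {\rm se} & {\rm sw} & z_{T_i} & \dot{z}_{T_i}\\ \hline
T_1 & a_0 & b_0 & b_1^{-1} & a_1^{-1} & z & a_0^{-1}a_1\\
T_2 & a_1 & b_1 & b_2^{-1} & a_2^{-1} & z & a_1^{-1}a_2\\
T_3 & c_0^{-1} & c_1 & d_1 & d_0^{-1} & c_0^{-1}c_1 & w\\
T_4 & c_1^{-1} & c_2 & d_2 & d_1^{-1} & c_1^{-1}c_2 & w
\end{array}$$
The four arcs joining $T_1\ast T_2$ to $T_3+T_4$ give
$$c_0=a_2^{-1},\qquad c_2=b_2,\qquad d_0=a_0,\qquad d_2=b_0^{-1}.$$
The end meridians in each row have product $1$. This gives the last two columns of the table, with
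\begin{equation}\label{eq:zw}
\begin{aligned}
z&:=a_0b_0=a_1b_1=a_2b_2=c_0^{-1}c_2,\\
w&:=c_0d_0=c_1d_1=c_2d_2=a_2^{-1}a_0.
\end{aligned}
\end{equation}
The $\Gamma_i$ together generate $\pi(K)$, and each is generated by its end meridians. By the relations above, $\pi(K)$ is therefore generated by the five elements
\begin{equation}\label{eq:generators}
\begin{gathered}
a_0\in\Gamma_1\cap\Gamma_3,\qquad a_2\in\Gamma_2\cap\Gamma_3,\qquad b_0\in\Gamma_1\cap\Gamma_4,\\
a_1\in\Gamma_1\cap\Gamma_2,\qquad c_1\in\Gamma_3\cap\Gamma_4.
\end{gathered}
\end{equation}

Given $\rho:\pi(K)\to{\rm SL}(2,F)$, write $\mathbf{a}_i=\rho(a_i)$, $\mathbf{z}=\rho(z)$, and so on, and put
$$t=\tr(\mathbf{a}_0),\qquad s=\tr(\mathbf{a}_1\mathbf{c}_1),\qquad \mathbf{g}_i=\rho(x_iy_i).$$
Since $K$ is a knot, every meridian has trace $t$.

\subsection{Integrality of traces}

\begin{prop}\label{prop:integral}
Let $F$ be a field of characteristic $0$, and let $\rho:\pi(K)\to{\rm SL}(2,F)$.
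\begin{enumerate}
  \item[\rm(a)] The traces of $\rho$ on each $\Gamma_i$ are integral over $\mathbb{Z}[t]$.
  \item[\rm(b)] All traces of $\rho$ are integral over $\mathbb{Z}[t,s]$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $F$ is algebraically closed. Let $\mathcal{O}$ be any valuation ring of $F$ containing $t$.

(a) Put $\ell_i=\ell(\mathbf{g}_i)$. By Lemma \ref{lem:word}(a), it suffices to show that all $\ell_i$ vanish. Lemma \ref{lem:rational} and (\ref{eq:length}), applied to the four rows of the table, give
\begin{alignat*}{3}
\ell(\mathbf{z})&=p_1\ell_1=p_2\ell_2,\qquad &\ell(\mathbf{a}_0^{-1}\mathbf{a}_1)&=|q_1|\ell_1,\qquad &\ell(\mathbf{a}_1^{-1}\mathbf{a}_2)&=|q_2|\ell_2,\\
\ell(\mathbf{w})&=p_3\ell_3=p_4\ell_4,\qquad &\ell(\mathbf{c}_0^{-1}\mathbf{c}_1)&=|q_3|\ell_3,\qquad &\ell(\mathbf{c}_1^{-1}\mathbf{c}_2)&=|q_4|\ell_4.
\end{alignat*}
Now apply Lemma \ref{lem:twist} to each line of (\ref{eq:zw}). For suitable signs, we obtain
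\begin{alignat*}{3}
\ell(\mathbf{z})>0\ &\Longrightarrow\ &p_1p_2\,\ell(\mathbf{w})&=n\,\ell(\mathbf{z}),\qquad &n&=|q_1p_2\pm q_2p_1|,\\
\ell(\mathbf{w})>0\ &\Longrightarrow\ &p_3p_4\,\ell(\mathbf{z})&=n'\,\ell(\mathbf{w}),\qquad &n'&=|q_3p_4\pm q_4p_3|.
\end{alignat*}
Here $n,n'\ne0$, because $p_1\nmid q_1p_2$ and $p_3\nmid q_3p_4$. So if one of $\ell(\mathbf{z}),\ell(\mathbf{w})$ is positive, then both are, and $nn'=p_1p_2p_3p_4$. Modulo $2$ the signs are irrelevant, so this contradicts (\ref{eq:odd}). Hence $\ell(\mathbf{z})=\ell(\mathbf{w})=0$, and all $\ell_i$ vanish.

(b) Suppose that also $s\in\mathcal{O}$. Any two of $a_0,a_2,z$ lie in a common $\Gamma_i$. By (a) and Lemma \ref{lem:pairs}, the trace of $\mathbf{a}_2\mathbf{b}_0=\mathbf{a}_2\mathbf{a}_0^{-1}\mathbf{z}$ lies in $\mathcal{O}$. So does $\tr(\mathbf{a}_1\mathbf{c}_1)=s$. Every other pair of the generators (\ref{eq:generators}) lies in a common $\Gamma_i$. By Lemma \ref{lem:pairs} again, all traces of $\rho$ lie in $\mathcal{O}$.
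\end{proof}

\subsection{Trace-free representations}

\begin{prop}\label{prop:tracefree}
If $\rho:\pi(K)\to{\rm SL}(2,\mathbb{C})$ has $t=0$, then $s\in\overline{\mathbb{Q}}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:integral}(a), the traces on each $\Gamma_i$ are algebraic. By (\ref{eq:generators}), it therefore suffices to write $\mathbf{a}_1$ as a $\overline{\mathbb{Q}}$-linear combination of $\mathbf{a}_0,\mathbf{b}_0$, or $\mathbf{c}_1$ as one of $\mathbf{a}_2^{-1},\mathbf{a}_0$. The image of every meridian has square $-\mathbf{e}$, and Lemmas \ref{lem:rational} and \ref{lem:word}(b) give
\begin{equation}\label{eq:powers}
\mathbf{z}=\pm\mathbf{g}_i^{\pm p_i},\qquad \mathbf{a}_{i-1}^{-1}\mathbf{a}_i=\pm\mathbf{g}_i^{\pm q_i}\qquad(i=1,2).
\end{equation}

Suppose $\mathbf{z}\ne\pm\mathbf{e}$. By (\ref{eq:CH}), all powers of $\mathbf{g}_1$ lie in $\overline{\mathbb{Q}}\mathbf{e}+\overline{\mathbb{Q}}\mathbf{g}_1$. This space contains the independent elements $\mathbf{e},\mathbf{z}$, so it is spanned by them. Hence $\mathbf{a}_0^{-1}\mathbf{a}_1=\alpha\mathbf{e}+\beta\mathbf{z}$ with $\alpha,\beta\in\overline{\mathbb{Q}}$. As $\mathbf{z}=\mathbf{a}_0\mathbf{b}_0$, this says $\mathbf{a}_1=\alpha\mathbf{a}_0-\beta\mathbf{b}_0$.

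Suppose $\mathbf{w}\ne\pm\mathbf{e}$. The same argument, with $\mathbf{w}=\pm\mathbf{g}_3^{\pm p_3}$ and $\mathbf{c}_0^{-1}\mathbf{c}_1=\pm\mathbf{g}_3^{\pm q_3}$, gives $\mathbf{c}_1=\alpha\mathbf{c}_0-\beta\mathbf{d}_0=\alpha\mathbf{a}_2^{-1}-\beta\mathbf{a}_0$ with $\alpha,\beta\in\overline{\mathbb{Q}}$.

Finally, suppose $\mathbf{z},\mathbf{w}\in\{\pm\mathbf{e}\}$, and put $\mathbf{k}=\mathbf{a}_0^{-1}\mathbf{a}_1$. Then $\mathbf{a}_2=\pm\mathbf{a}_0$, so $\mathbf{a}_1^{-1}\mathbf{a}_2=\pm\mathbf{k}^{-1}$. By (\ref{eq:powers}), both $\mathbf{k}^{p_1}$ and $\mathbf{k}^{p_2}$ lie in $\{\pm\mathbf{e}\}$. Since $\gcd(p_1,p_2)=1$, we get $\mathbf{k}=\pm\mathbf{e}$, that is, $\mathbf{a}_1=\pm\mathbf{a}_0$.
\end{proof}

\subsection{Conclusion and discussion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:criterion} with $g=a_0$ and $h=a_1c_1$. Condition (i) is Proposition \ref{prop:integral}(b). Condition (ii) holds because, by Proposition \ref{prop:tracefree}, the map $\Phi$ misses $(0,\sigma)$ for any transcendental $\sigma$. Hence $\dim\mathcal{X}(K)\le1$. The abelian characters form a curve, so equality holds.
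\end{proof}

The application to Question \ref{que:BZ} now goes as in \cite[Section 4.6]{Ch23}.

\begin{cor}
For $K$ as in Theorem \ref{thm:main}, the ${\rm PSL}(2,\mathbb{C})$-character variety has dimension $1$. If all $p_i\ge3$, then $K$ answers Question \ref{que:BZ} affirmatively.
\end{cor}

\begin{proof}
Since $H^2(\pi(K);\mathbb{Z}/2)=0$, every ${\rm PSL}(2,\mathbb{C})$-representation of $\pi(K)$ lifts to ${\rm SL}(2,\mathbb{C})$. So the ${\rm PSL}(2,\mathbb{C})$-character variety is the quotient of $\mathcal{X}(K)$ by the finite group $H^1(\pi(K);\mathbb{Z}/2)$. When all $p_i\ge3$, the exterior $E_K$ contains a closed essential surface \cite[Theorem 3.3]{Wu96}, and $K$ is hyperbolic (see \cite[Section 1]{Wu11}).
\end{proof}

There are infinitely many such knots. For example, $(p_i)=(3,4,3,6k+4)$ with $k\ge0$ and all $q_i=1$ gives a knot of determinant $174k+95$.

\begin{rmk}
The coprimality hypothesis cannot simply be deleted. For $T_1=T_2=[3/1]$ and $T_3=T_4=[-1/3]$, the link $K$ is a knot, and the construction in \cite[Section 3.2]{Ch25} gives $\dim\mathcal{X}(K)>1$. The representations constructed there have $\mathbf{z}=\mathbf{w}=\mathbf{e}$, as in the last case of the proof of Proposition \ref{prop:tracefree}.
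\end{rmk}

\end{document}
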